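\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\ytableausetup{centertableaux, boxsize=1.2em}

\newcommand{\C}{\mathbb C}
\newcommand{\He}{H_n(0)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SCT}{\operatorname{SCT}}
\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\sa}{\boldsymbol S_{\alpha}}
\newcommand{\se}{\boldsymbol S_{\alpha,E}}

\title[A short proof of K\"onig's theorem]{A short proof of K\"onig's theorem
on 0-Hecke modules of composition tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

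\begin{document}

\begin{abstract}
Tewari and van Willigenburg realized each quasisymmetric Schur function by a
0-Hecke module and wrote this module as a direct sum of cyclic submodules.
K\"onig proved that the summands have only scalar endomorphisms and so are
indecomposable. We give a short proof of his theorem that works directly with
the action on tableaux.
\end{abstract}

\maketitle

\section{Introduction}

The Schur functions tie the symmetric functions to the representation theory of
the symmetric groups. For the larger algebra $\QSym$ of quasisymmetric functions
\cite{Gessel}, the role of the symmetric groups is taken over by the 0-Hecke
algebras $\He$: the quasisymmetric characteristic of \cite{DKLT} identifies the
direct sum of their Grothendieck groups with $\QSym$. Given a basis of $\QSym$
that resembles the Schur basis, it is therefore natural to look for modules
which realize it, and to decompose them.

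For the dual immaculate functions, indecomposable modules were found in
\cite{BBSSZ}. For the quasisymmetric Schur functions $\mathcal S_\alpha$ of
\cite{HLMW}, Tewari and van Willigenburg \cite{TW15} defined a module $\sa$ on
the standard composition tableaux of shape $\alpha$. Grouping the tableaux into
classes $E$ according to the relative order of the entries in each column, they
obtained a decomposition $\sa=\bigoplus_E\se$, and they proved that one
distinguished summand is indecomposable. K\"onig \cite[Theorem~4.11]{Koenig}
then showed that
\[
  \End_{\He}(\se)=\C\id
\]
for all $\alpha$ and $E$, so that every summand is indecomposable. Choi, Kim,
Nam and Oh \cite[Theorem~3.1 and Appendix~A]{CKNO} adapted his argument to
permuted composition tableaux. We know of no other proof.

The aim of this article is a simpler proof of K\"onig's theorem. As in
\cite{BBSSZ,TW15,Koenig}, we apply an endomorphism $f$ to a generating tableau
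$T_0$ and show that no other tableau $T$ occurs in $f(T_0)$. From \cite{Koenig}
we borrow the idea of looking at the largest entry $i$ whose cells in $T$ and
$T_0$ differ, and of telling $T$ from $T_0$ by a product $\pi_{j-1}\cdots\pi_i$
of generators. The simplification comes from two changes.

First, K\"onig chooses $T$ of maximal rank in an interval of the weak Bruhat
order, and he compares lengths to rule out cancellation in $f(T_0)$. We choose
$T$ so that $i$ is maximal. Then a coordinate projection which commutes with
$\pi_i,\dots,\pi_{n-1}$ isolates $T$, and neither the Bruhat order nor reduced
words are needed. Second, we read off the relative position of the two cells of
$i$ from a single application of a generator, and we do so at the outset. This
replaces the study of chains of compositions and the dominance preorder in
\cite[Section~3]{Koenig}. It also reduces the case analysis of
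\cite[Lemma~4.3]{Koenig} to a comparison of two columns.

Section~\ref{sec:background} recalls the modules and their generators from
\cite{TW15}. The only result that we use without proof is that the action is
well defined. K\"onig's theorem is proved in Section~\ref{sec:end}.

\section{Background}\label{sec:background}

Throughout, $n$ is a positive integer and $[n]=\{1,\dots,n\}$.

\subsection{0-Hecke algebras}

The \emph{0-Hecke algebra} $\He$ is the unital $\C$-algebra with generators
$\pi_1,\dots,\pi_{n-1}$ and relations
\[
  \pi_k^2=\pi_k,\qquad
  \pi_k\pi_{k+1}\pi_k=\pi_{k+1}\pi_k\pi_{k+1},\qquad
  \pi_k\pi_l=\pi_l\pi_k\quad(|k-l|\ge2).
\]
For $i\in[n]$ we write $H_{\ge i}$ for the unital subalgebra generated by the
$\pi_k$ with $k\ge i$.

\subsection{Compositions and composition tableaux}

A \emph{composition} $\alpha\vDash n$ is a sequence $(\alpha_1,\dots,\alpha_l)$
of positive integers with sum $n$. We regard it as the set of \emph{cells}
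$(r,c)$ with $r\in[l]$ and $c\in[\alpha_r]$. Rows $r$ are counted from the top
and columns $c$ from the left.

\begin{defi}
A \emph{standard composition tableau} of shape $\alpha\vDash n$ is a bijection
$T\colon\alpha\to[n]$ with the following properties.
\begin{enumerate}
\item Every row decreases from left to right.
\item The first column increases from top to bottom.
\item (Triple rule.) If $p=(r,c-1)$ and $z=(r',c)$ are cells of $\alpha$ with
$r<r'$ and $T(z)<T(p)$, then $(r,c)\in\alpha$ and $T(z)<T(r,c)$.
\end{enumerate}
\end{defi}

We call these objects \emph{tableaux} for short and write $\SCT(\alpha)$ for
the set they form. A cell $(r,c)$ \emph{attacks} all other cells of column $c$
and all cells $(r',c+1)$ with $r'>r$. The terms \emph{weakly left} and
\emph{strictly left} compare columns only, while the \emph{left neighbor} of
$(r,c)$ is $(r,c-1)$. We apply this language to the entries of a tableau $T$ by
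way of their cells. The column of the entry $k$ is denoted by $c_T(k)$, and
$k\in[n-1]$ is an \emph{ascent} of $T$ if $c_T(k+1)<c_T(k)$.

\subsection{0-Hecke modules of composition tableaux}

Let $s_kT$ be the filling that arises from $T$ when $k$ and $k+1$ trade places.

\begin{thm}[{\cite[Section~3]{TW15}}]\label{thm:action}
For $\alpha\vDash n$, the vector space $\sa$ with basis $\SCT(\alpha)$ becomes
an $\He$-module if we put
\[
  \pi_kT=
  \begin{cases}
    T    &\text{if $k$ is an ascent of $T$,}\\
    0    &\text{if $k$ attacks $k+1$ in $T$,}\\
    s_kT &\text{otherwise.}
  \end{cases}
\]
\end{thm}

In the third case we call the passage from $T$ to $s_kT$ a \emph{move}. So a
move exchanges $k$ and $k+1$, where $k$ is strictly left of $k+1$ and does not
attack it.

Two tableaux of shape $\alpha$ are \emph{equivalent} if their entries have the
same relative order in every column. Let $\mathcal E(\alpha)$ be the set of
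equivalence classes. Moves do not leave a class. Hence the span $\se$ of
$E\in\mathcal E(\alpha)$ is a submodule, and
\begin{equation}\label{eq:sum}
  \sa=\bigoplus_{E\in\mathcal E(\alpha)}\se .
\end{equation}

A tableau is a \emph{source tableau} if $k+1$ is the left neighbor of $k$ for
each of its ascents $k$. The next theorem is due to Tewari and van Willigenburg
and is also the starting point of \cite{Koenig}. We include a proof only to
keep the article self-contained.

\begin{thm}[{\cite[Section~6]{TW15}}]\label{thm:source}
Each $E\in\mathcal E(\alpha)$ contains exactly one source tableau $T_0$, and
every $T\in E$ is reached from $T_0$ by a sequence of moves. In particular,
$T_0$ generates $\se$.
\end{thm}

\begin{proof}
Suppose that $T\in E$ has an ascent $k$ whose left neighbor is not $k+1$. Then
$k$ and $k+1$ share neither a row nor a column, so $T'=s_kT$ has the same
relative orders as $T$ in all rows and columns. Of the two cells involved, the
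left one holds the smaller entry in $T'$. Thus a premise of the triple rule that
holds in $T'$ also holds in $T$, and the conclusion, which concerns a single
column, carries over to $T'$. Hence $T'\in E$. Moreover, $k+1$ does not attack
$k$ in $T$, since otherwise the triple rule would give $k+1$ a right neighbor
strictly between $k$ and $k+1$. So $T$ arises from $T'$ by a move. Every move
decreases $\sum_m m\,c_T(m)$. By repeating this backward step we therefore
arrive at a source tableau in $E$.

It remains to show that distinct $S,T\in E$ cannot both be source tableaux. Let
$i$ be the largest entry whose cells $x=S^{-1}(i)$ and $y=T^{-1}(i)$ differ.
Then $S(y)<S(x)$ and $T(y)>T(x)$, so $x$ and $y$ lie in different columns. By
symmetry we may assume that $y$ is strictly left of the column $c$ of $x$. As
$T(x)<i$, there is a largest $k<i$ with $c_T(k)\ge c$. It satisfies $k\ge T(x)$
and $c_T(k+1)<c$. If $T$ is a source tableau, then $k+1$ is the left neighbor of
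$k$ in $T$, and $c_T(k)=c$. Among the cells of column $c$ not occupied by
$i+1,\dots,n$, the cell $x$ has the largest entry in $S$, hence also in $T$.
Thus $T(x)=k$. But the left neighbor of $x$ holds an entry greater than $i$ in
$S$, hence also in $T$. This contradicts $k+1\le i$.
\end{proof}

\section{The endomorphism ring of
\texorpdfstring{$\se$}{S(alpha,E)}}\label{sec:end}

Fix $\alpha\vDash n$ and $E\in\mathcal E(\alpha)$, and let $T_0$ be the source
tableau of $E$. For $T\in E\setminus\{T_0\}$ put
\[
  d(T)=\max\{k\in[n]\mid T^{-1}(k)\ne T_0^{-1}(k)\}.
\]
We will find an element of $H_{\ge d(T)}$ that annihilates $T_0$ but not $T$.
For this we need to know when a product of consecutive generators annihilates a
tableau; compare \cite[Proposition~2.25]{Koenig}.

\begin{lem}\label{lem:slide}
Let $T$ be a tableau in which $i$ is weakly left of each of $i+1,\dots,j$, where
$i<j\le n$. Then $\pi_{j-1}\cdots\pi_{i+1}\pi_iT=0$ if and only if $i$ attacks
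one of $i+1,\dots,j$ in $T$.
\end{lem}

\begin{proof}
Let $x=T^{-1}(i)$ and apply the factors one at a time. Unless we have already
obtained $0$, the factor $\pi_k$ meets a tableau which has $k$ in $x$ and all
larger entries in the same cells as $T$. There $k$ is not an ascent. So $\pi_k$
yields $0$ if $x$ attacks $T^{-1}(k+1)$, and otherwise it moves $k+1$ into $x$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $T\in E\setminus\{T_0\}$ and $i=d(T)$. Then there is an $h\in H_{\ge i}$
with $hT_0=0$ and $hT\ne0$.
\end{lem}

\begin{proof}
Let $x=T_0^{-1}(i)$ and $y=T^{-1}(i)$, and let $c$ be the column of $x$. The
entries greater than $i$ occupy the same cells in $T_0$ and $T$, so
$T_0(y)<T_0(x)$ and $T(y)>T(x)$. By Theorem~\ref{thm:source}, a sequence of
moves leads from $T_0$ to $T$. One of them turns the first inequality into the
second, that is, it exchanges some $k$ in $y$ with $k+1$ in $x$. Therefore
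\begin{equation}\label{eq:xy}
  \text{$y$ is strictly left of $x$ and does not attack $x$.}
\end{equation}
In particular, $x$ has a left neighbor $p$. Since $T_0(p)>i$, we may define
\[
  j=\min\{k>i\mid c_{T_0}(k)\le c\},
\]
and we have $j\le T_0(p)$.

\smallskip
\textbf{Case 1:} $c_{T_0}(j)<c$. As $c_{T_0}(j-1)\ge c$, the entry $j-1$ is an
ascent of the source tableau $T_0$. Hence $j-1$ lies in column $c$ and $j$ in
column $c-1$, and the minimality of $j$ gives $j-1=i$. So $\pi_iT_0=T_0$. In
$T$ the entry $i+1$ is still in column $c-1$, and $i$ is weakly left of it by
\eqref{eq:xy}. So $\pi_iT\neq T$, and we take $h=1-\pi_i$.

\smallskip
\textbf{Case 2:} $c_{T_0}(j)=c$. We take $h=\pi_{j-1}\cdots\pi_{i+1}\pi_i$. In
$T_0$ the entry $i$ is weakly left of $i+1,\dots,j$ and attacks $j$, so $hT_0=0$
by Lemma~\ref{lem:slide}. In $T$ it is, by \eqref{eq:xy}, strictly left of $j$
and at least two columns to the left of $i+1,\dots,j-1$. By the same lemma,
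$hT\ne0$ follows once we know that $y$ does not attack the cell $z$ of $j$.

Since $z\ne p$, we have $j<T_0(p)$. If $z$ were below $x$, the triple rule for
$p$ and $z$ in $T_0$ would give $j<T_0(x)=i$. Thus $z$ is above $x$, and every
cell of column $c-1$ that attacks $z$ also attacks $x$. By \eqref{eq:xy}, $y$
does not attack $z$.
\end{proof}

\begin{exa}
Both cases occur in the class that serves as the running example of
\cite{Koenig}. It contains
\[
  T_0=\begin{ytableau} 1\\ 6&5&4&3\\ 8&7&2 \end{ytableau}\,,\qquad
  T=\begin{ytableau} 1\\ 6&5&4&2\\ 8&7&3 \end{ytableau}\,,\qquad
  T'=\begin{ytableau} 2\\ 6&5&4&3\\ 8&7&1 \end{ytableau}\,.
\]
For $T$ we have $i=3$, $c=4$ and $j=4$, and Case~1 gives $h=1-\pi_3$. For $T'$
we have $i=2$, $c=3$ and $j=4$, and Case~2 gives $h=\pi_3\pi_2$.
\end{exa}

K\"onig's theorem now follows by a projection.

\begin{thm}[{\cite[Theorem~4.11]{Koenig}}]\label{thm:main}
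For every $\alpha\vDash n$ and every $E\in\mathcal E(\alpha)$ we have
$\End_{\He}(\se)=\C\id$. Consequently, the $\He$-module $\se$ is indecomposable.
\end{thm}

\begin{proof}
Let $f$ be an endomorphism and write $f(T_0)=\sum_{U\in E}a_UU$. As $T_0$
generates $\se$, it suffices to show that $a_U=0$ for all $U\ne T_0$. Suppose
not. Among the $T\ne T_0$ with $a_T\ne0$ choose one for which $i=d(T)$ is
maximal.

Let $\rho\colon\se\to\se$ be the linear map that fixes each $U\in E$ having
$1,\dots,i-1$ in the same cells as $T$, and sends all other $U\in E$ to $0$. The
generators $\pi_k$ with $k\ge i$ do not move the entries $1,\dots,i-1$, so
$\rho$ commutes with $H_{\ge i}$.

By the choice of $T$, every $U$ with $a_U\ne0$ has $i+1,\dots,n$ in the same
cells as $T_0$, and hence as $T$. If such a $U$ is fixed by $\rho$, then it
agrees with $T$ in the cells of all entries other than $i$, so $U=T$. Thus
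$\rho f(T_0)=a_TT$. With $h$ as in Lemma~\ref{lem:separate} we reach the
contradiction
\[
  0\ne a_T\,hT=h\,\rho f(T_0)=\rho f(hT_0)=0 .
\]
So $f=a_{T_0}\id$. In particular, $0$ and $\id$ are the only idempotent
endomorphisms of $\se$, which means that $\se$ is indecomposable.
\end{proof}

\begin{cor}
For every $\alpha\vDash n$, the sum \eqref{eq:sum} decomposes $\sa$ into
indecomposable submodules.
\end{cor}

\begin{rem}
The standard permuted composition tableaux of \cite{TW19} are defined by
prescribing an arbitrary relative order for the first column in place of the
increasing one. The formula of Theorem~\ref{thm:action} defines an action on
them as well \cite[Theorem~3.1]{TW19}. Our proofs never use which order is
prescribed. They therefore apply word for word and also yield
\cite[Theorem~3.1]{CKNO}.

On the other hand, Theorem~\ref{thm:main} is false for skew shapes
\cite[Example~4.13]{Koenig}. There the cell $p$ in the proof of
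Lemma~\ref{lem:separate} may belong to the inner shape, and $j$ need not exist.
\end{rem}

\end{document}
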